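\documentclass{iopart}
\usepackage{cite}

\begin{document}

\paper{Synchronization of random walks controlled by mutual output bits}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The weights of two interacting tree parity machines are reflected random walks whose moves are controlled by the output bits. Their synchronization time is calculated with this control and all repulsive steps included. For two or three hidden units, each with $N\ge m^{200}$ weights taking $m\to\infty$ values, it equals $2\ln N/|\ln\cos(\pi/m)|+(2/\omega^2)m^2\ln m$ up to fluctuations of order $m^2+m\sqrt{\ln N}$. The constant $\omega$ solves an explicit transcendental equation. The fluctuations follow a randomly shifted Gumbel law for $\ln N\ll m^2$ and the law of a maximum of independent Gaussian variables for $\ln N\gg m^2$. The Gaussian result also holds for fixed $m$ and any number $K\ge2$ of hidden units. Thus the Gumbel distribution commonly fitted to neural synchronization times is not their limit law at fixed synaptic depth.
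\end{abstract}

\section{Introduction}

Two neural networks that learn from each other's output can end up with identical weights. This effect underlies the key-exchange protocol of \cite{KKK}, whose running time is the time needed for synchronization. The security of the protocol, attacked in \cite{KMS}, is not considered here.

The networks A and B are tree parity machines with $K\ge2$ hidden units. Each unit has $N$ weights $w_{ij}\in\{-L,\dots,L\}$, so that there are $m=2L+1\ge3$ possible values. All weights are initially independent and uniform. In every step both machines receive the same independent uniform inputs $x_{ij}=\pm1$. They compute $\sigma_i=\mathrm{sgn}(\sum_jw_{ij}x_{ij})$, with $\mathrm{sgn}\,0=-1$, and $\tau=\prod_i\sigma_i$. If $\tau^A=\tau^B$, each machine adds $gx_{ij}$ to the weights of its units with $\sigma_i=\tau$, except that a weight which would leave the allowed range stays in place. The choices $g=1,\tau,-\tau$ are the random walk, Hebbian and anti-Hebbian rules, and our results hold for all three. The synchronization time $T$ is the first time at which all corresponding weights agree.

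Ruttor, Reents and Kinzel \cite{RRK} solved the model obtained by dropping the control bits, in which $N$ independent pairs of walkers always move together. They derived a Gumbel law with mean close to $(2/\pi^2)m^2\ln(0.577\,mN)$ and fitted a Gumbel law to simulations of the real networks. Equations of motion for $N=\infty$, which include the repulsive steps, were introduced in \cite{RZ,RKSK}. Simulations and numerical iteration of these equations indicate $T\propto L^2\ln N$ with a Gumbel distribution for $K\le3$, and exponential growth in $L$ for $K>3$ \cite{M,RKK,Thesis}. These studies do not derive the constants or the limit law of the controlled process.

In this paper we derive both. Define
\begin{equation}
\fl \lambda=-\ln\cos\frac{\pi}{m},\qquad t_N=\frac{2\ln N}{\lambda},\qquad t_m=\frac{2}{\omega^2}\,m^2\ln m,\qquad \beta=m^2+\sqrt{t_N},
\end{equation}
where $\omega\in(0,\pi/2)$ solves
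\begin{equation}\label{eq:omega}
\frac{\tan\omega-\omega}{\omega^3}=\frac1\gamma,\qquad \gamma=\frac{12(K-1)}{\pi^2}.
\end{equation}
The left side increases from $1/3$ to $\infty$. Hence a root exists only for $K=2$ and $K=3$, with $\omega^2\approx1.476$ and $\omega^2\approx0.472$. Let $G_i$ be standard Gumbel variables and $Z_i$ standard normal variables, all independent. We prove two results.

\emph{(I) Large depth.} Let $K\in\{2,3\}$, $m\to\infty$ and $N\ge m^{200}$. There is a tight sequence of random vectors $(X_1,\dots,X_K)$, independent of the $G_i$ and $Z_i$, such that for every real $z$
\begin{equation}\label{eq:I}
\fl \mathrm{P}(T\le t_N+t_m+z\beta)-\mathrm{P}\Big(\max_{i\le K}\Big[\frac2\lambda(X_i+G_i)+\sqrt{t_N}\,Z_i\Big]\le z\beta\Big)\to0 .
\end{equation}
Every limit law of $X_i$ is unbounded above. In particular, $T=t_N+t_m+O_P(\beta)$.

\emph{(II) Fixed depth.} Let $K\ge2$ and $m$ be fixed and $N\to\infty$. Then, in distribution,
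\begin{equation}\label{eq:II}
\frac{T-t_N}{\sqrt{t_N}}\to\max(Z_1,\dots,Z_K).
\end{equation}

\Sref{sec:motion} rewrites the infinite system in terms of absorbed random walks. We show in \sref{sec:average} that it approaches synchrony, and in \sref{sec:last} that its last repulsive step occurs at time $t_m+O_P(m^2)$. \Sref{sec:dist} gives the probability that a pair of weights is still unsynchronized afterwards. Finite networks are treated in \sref{sec:max}.

Throughout, $C$ and $c$ are positive constants independent of $m$, $N$ and time, and times are rounded to integers. The symbol $O_P(1)$ denotes a tight sequence, and ``with high probability'' means with probability tending to one. Standard martingale facts can be found in \cite{Durrett}.

\section{Equations of motion}
\label{sec:motion}

We first define the infinite system of \cite{RZ,RKSK} as a Markov chain in its own right. Its relation to finite networks is proved in \sref{sec:max}.

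Label the weight values by $1,\dots,m$. The state of unit $i$ is a distribution $p_i(t)$ of two walkers $(a,b)$, initially uniform. Averages over it are written $\langle\cdot\rangle_i$. With $d=|a-b|$ and $Q=(m^2-1)/12$ we put
\begin{equation}
\fl q_i=p_i(a\ne b),\qquad U_i=\langle d^2\rangle_i,\qquad u_i=\frac{U_i}{2Q},\qquad \epsilon_i=\frac{\arccos(1-u_i)}{\pi},
\end{equation}
and $\bar\epsilon=\max_i\epsilon_i$.

In each step a pattern $\xi(t)=(\sigma_i^A,\sigma_i^B)_{i\le K}$ is drawn independently over the units. The sign $\sigma_i^A$ is uniform, and a \emph{disagreement} $\sigma_i^B=-\sigma_i^A$ occurs with probability $\epsilon_i$. The pattern determines which machines update unit $i$. If both do, the step is \emph{attractive} and $p_i$ is replaced by its image under a common random move of both walkers. If only one does, the step is \emph{repulsive} and only that walker moves. Both marginals of $p_i$ stay uniform.

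Let $\alpha\ge1-K\bar\epsilon$ be the conditional probability of $\tau^A=\tau^B$. Machine A updates unit $i$ when, in addition, $\prod_{j\ne i}\sigma_j^A=1$. This has total probability $\alpha/2$. A repulsive step has probability $r_i\le\epsilon_i$, shared equally between A and B. We write $n_i(s,t)$ for the number of A's updates of unit $i$ at times $s,\dots,t-1$.

Now fix a unit and define, for $0\le e,e'\le m$,
\begin{equation}
\Gamma(e,e')=\frac{\min(e,e')}{m}-p(a\le e,\ b\le e').
\end{equation}
This is nonnegative and vanishes if $e$ or $e'$ is $0$ or $m$. We regard $e$ as the edge between the sites $e$ and $e+1$. Between the walkers lie $d$ edges and $(d-1)_+$ pairs of adjacent edges. Counting them gives
\begin{equation}\label{eq:Uq}
\fl U=2\sum_{e,e'}\Gamma(e,e'),\qquad q=2\sum_e\Gamma(e,e)-\sum_e[\Gamma(e,e+1)+\Gamma(e+1,e)].
\end{equation}

For $0<e<m$, a walker is at a site $\le e$ after a move $\pm1$ exactly if it was at a site $\le e\mp1$ before. This is the duality between reflection and absorption \cite{Siegmund}. An attractive step and a step of A alone therefore act on the interior entries as
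\begin{eqnarray}
\Gamma(e,e')&\to&\frac12[\Gamma(e-1,e'-1)+\Gamma(e+1,e'+1)],\label{eq:att}\\
\Gamma(e,e')&\to&\frac12[\Gamma(e-1,e')+\Gamma(e+1,e')]+\frac{\delta_{e,e'}}{2m},\label{eq:rep}
\end{eqnarray}
and a step of B alone acts symmetrically. These maps preserve order. The initial matrix $\Gamma_0=\min(e,e')/m-ee'/m^2$ is decreased by \eref{eq:att} and fixed by \eref{eq:rep}. Hence $U\le2Q$ and $\epsilon_i\le1/2$ at all times.

By \eref{eq:att} and \eref{eq:rep}, the mass $2\Gamma$ is carried by pairs of dual walkers on the edges, which move whenever A and B do and are absorbed at $0$ and $m$. Every repulsive step adds mass $1/m$ at each diagonal point. So
\begin{equation}\label{eq:dual}
U(t)=U^0(t)+\sum_{s<t,\ s\ \mathrm{repulsive}}\Pi(s,t).
\end{equation}
Here $U^0$ is the surviving initial mass. The term $\Pi(s,t)$ is $1/m$ times the sum over $e$ of the probability that both dual walkers, started at $(e,e)$, survive the steps $s+1,\dots,t-1$.

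Let $(D\mu)(e)=\frac12[\mu(e-1)+\mu(e+1)]$ act on vectors with $\mu(0)=\mu(m)=0$. Its norm is $\rme^{-\lambda}$, with eigenvector $\phi(e)=\sin(\pi e/m)$. Ignoring the absorption of B's dual walker gives a majorant $\nu(e)\ge2\sum_{e'}\Gamma(e,e')$. It starts from $\nu(e)=e(m-e)/m$, is multiplied by $D$ whenever A updates, and then gains $1/m$ in every entry if the step is repulsive. With $H=\mathbf{1}\cdot\nu$ we have
\begin{equation}\label{eq:H}
q\le U\le H,\qquad \phi\cdot\nu\le H\le C\,\phi\cdot\nu .
\end{equation}
For the last inequality, note that $\nu$ is a positive combination of vectors $D^n\mu$ with $\mu=\mathbf{1}$ or $\mu(e)=e(m-e)$. For these, $\mathbf{1}\cdot D^n\mu\le\rme^{-\lambda n}\|\mathbf{1}\|\|\mu\|\le C\phi\cdot D^n\mu$.

We also need two bounds for a sequence of $n$ attractive steps. From any initial pair,
\begin{equation}\label{eq:qup}
q\le\mathbf{1}\cdot D^n\mathbf{1}\le m\rme^{-\lambda n}.
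\end{equation}
Conversely, if the edge $e$ lies between the walkers, they stay apart with probability at least $(D^n\mathbf{1})(e)\ge\rme^{-\lambda n}\phi(e)$. In a repulsive step the moving walker is uniformly distributed. If it is not at the boundary, then with probability at least $1/2$ it crosses an edge that afterwards separates the pair. Consequently
\begin{equation}\label{eq:qlow}
q\ge c\,\rme^{-\lambda n}
\end{equation}
if $n$ attractive steps have followed the latest repulsive step. The same bound holds, with $n$ counted from the start, if there has been no repulsive step.

\section{Average distance}
\label{sec:average}

In this section and the next, $K\in\{2,3\}$ and $m$ is large. The case $K=2$ is included by setting $\epsilon_3=u_3=0$. Put $y_i=\epsilon_i/(1-\epsilon_i)\le1$. For $\{i,j,k\}=\{1,2,3\}$ let $Y_i=y_i(y_j+y_k)$ and $Y=y_1y_2+y_1y_3+y_2y_3$. The outputs agree if zero or two units disagree, so
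\begin{equation}
\fl \alpha=\frac{1+\prod_i(1-2\epsilon_i)}{2}\ge\frac12,\qquad \delta_i:=\frac{r_i}{\alpha}=\frac{Y_i}{1+Y}\le\frac12 .
\end{equation}
The last bound follows from $y_j+y_k\le1+y_jy_k$.

For $a\le b$ write $a'=m+1-b$. Under common moves the distance keeps its value $d$ for $aa'$ steps on average, and each later value $j$ for $m-j$ steps \cite{RRK}. Weighting these times yields our Lyapunov function,
\begin{equation}
\fl V(a,b)=V(b,a)=\psi(d)\,aa'+\sum_{j=1}^{d-1}\psi(j)(m-j),\qquad \psi(d)=d^2+\frac{|d|^3-|d|}{2m}.
\end{equation}
It satisfies $0\le V\le Cm^2d^2$. The formula takes the same value at $a=0$ as at $a=1$, and at $b=m+1$ as at $b=m$. Reflections therefore need no separate treatment.

An attractive step changes $V$ by $-\psi(d)$ on average. Expanding $V(a\pm1,b)$ and $V(a,b\pm1)$ shows that the mean changes under a step of A alone and a step of B alone add up to
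\begin{equation}
\fl -\psi(d)+W[\psi(d+1)+\psi(d-1)-2\psi(d)]=-\psi(d)+W\Big(2+\frac{3d}{m}\Big),
\end{equation}
also for $d=0$. Here $W=(a-\frac12)(a'-\frac12)-\frac14\le(m-d)^2/4$. We have
\[
2W=(a-{\textstyle\frac12})(m+{\textstyle\frac12}-a)+(b-{\textstyle\frac12})(m+{\textstyle\frac12}-b)-d(m-d)-{\textstyle\frac12},
\]
so the uniform marginals give $\langle2W\rangle=4Q-\langle d(m-d)\rangle$. The conditional mean change of $\langle V\rangle_i$ in one step is thus
\begin{equation}\label{eq:drift}
\frac\alpha2\Big\langle4Q\delta_i-\psi(d)-\delta_i\Big[d(m-d)-\frac{3dW}{m}\Big]\Big\rangle_i .
\end{equation}

For $0\le\delta\le1/2$ we claim that
\begin{equation}
\frac{d^3}{2m}+\delta\Big[d(m-d)-\frac{3d(m-d)^2}{4m}\Big]\ge2\delta(1-\delta)d^2 .
\end{equation}
With $x=d/m$, the difference of the two sides is $dm$ times
\[
\Big(\frac12-\frac{3\delta}{4}\Big)x^2-\delta\Big(\frac32-2\delta\Big)x+\frac\delta4 .
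\]
This quadratic has discriminant $-\delta(1-2\delta)^3/2\le0$, which proves the claim. So \eref{eq:drift} is at most
\begin{equation}\label{eq:drift2}
\alpha Q\Big\{2\delta_i-[1+2\delta_i(1-\delta_i)]u_i+\frac{u_i}{2m}\Big\}.
\end{equation}

It remains to sum over the units. The function $f(x)=1+x+2x/(1+x)$ is concave. Since $Y\ge Y_i$,
\[
(1+Y)[1+2\delta_i(1-\delta_i)]\ge f(Y_i)\ge\frac{f(2y_iy_j)+f(2y_iy_k)}{2}.
\]
Moreover, $u(y)=1-\cos[\pi y/(1+y)]$ is convex in $\ln y$ for $y\le1$, being a composition of two increasing convex functions. Hence
\begin{equation}\label{eq:pairs}
\fl (1+Y)\sum_i[1+2\delta_i(1-\delta_i)]u_i\ge\sum_{i<j}f(2y_iy_j)\,u(\sqrt{y_iy_j}).
\end{equation}

Only one variable is left in each term. Put $y=\epsilon/(1-\epsilon)$ with $0\le\epsilon\le1/2$, and let $A=1-2\epsilon+3\epsilon^2$ and $B=2\epsilon(1-\epsilon)$. From $(B-0.4A)^2\ge0$ and $(1-2\epsilon)^2\ge0$ we get
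\begin{eqnarray*}
(1-\epsilon)^2f(2y^2)&=&A+B^2/A\ge0.84A+0.8B\\
&=&0.84-0.08\epsilon+0.92\epsilon^2\ge0.82+0.84\epsilon^2 .
\end{eqnarray*}
Taylor's formula gives $u(y)\ge\epsilon^2(4.93-4.06\epsilon^2)$. The product $(0.82+0.84\epsilon^2)(4.93-4.06\epsilon^2)$ is concave in $\epsilon^2$ and exceeds $4.03$ at both endpoints. Therefore $f(2y^2)u(y)\ge4.03y^2$, and \eref{eq:pairs} is at least $4.03Y$.

On the other hand, $(1+Y)\sum_i2\delta_i=4Y$. For $m>100$ the sum of \eref{eq:drift2} over $i$ is consequently at most $-c\sum_iU_i$. Since $V\le Cm^2d^2$, it follows that $\mathrm{E}\sum_i\langle V\rangle_i\le Cm^4\rme^{-ct/m^2}$. Summing the drift then gives $\sum_{s\ge t}\mathrm{E}\,U_i(s)\le Cm^4\rme^{-ct/m^2}$. Finally we use $\epsilon_i^2\le CU_i/m^2$ and apply the Cauchy--Schwarz inequality to blocks of $m^2$ steps. The result is
\begin{equation}\label{eq:rough}
\sum_{s\ge t}\mathrm{E}\,\bar\epsilon(s)\le Cm^2\rme^{-ct/m^2}.
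\end{equation}

\section{Last repulsive step}
\label{sec:last}

According to \eref{eq:dual}, each repulsive step raises the probability of further ones for a time of order $m^2$. This resembles a self-exciting process \cite{Hawkes}, and $t_m$ is the analogue of the logarithmic extinction time of a large subcritical population \cite{JKS}. Our rates are nonlinear, so we prove the required bounds directly.

Put $t_1=3t_m$. The update counts differ from the sums of $\alpha/2$ by a martingale with bounded increments. Doob's inequality and \eref{eq:rough} show that, with high probability and uniformly in $s<t\le t_1$,
\begin{equation}\label{eq:clock}
\frac{t-s}{2}-O_P(m^2)\le n_i(s,t)\le\frac{t-s}{2}+m^{3/2}.
\end{equation}

We begin with the upper bound. The function
\[
h(x)=\frac1{\omega^2}\Big[\frac{\cos(\omega(2x-1))}{\cos\omega}-1\Big]
\]
is comparable to $\sin\pi x$ on $[0,1]$. It satisfies $h''/4=-1-\omega^2h$, and $\int_0^1h=1/\gamma$ by \eref{eq:omega}. Let $\Psi=\sum_{i,e}h(e/m)\nu_i(e)$, which by \eref{eq:H} is comparable to $\bar H=\sum_iH_i$. Its conditional mean change in one step is
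\[
-\frac{\alpha}{m^2}\big[\bar H+\omega^2\Psi+O(\bar H/m^2)\big]+\big[\gamma^{-1}+O(m^{-2})\big]\sum_ir_i .
\]
Expanding the arc cosine gives
\begin{equation}\label{eq:rup}
\sum_ir_i\le(K-1)\sum_i\epsilon_i^2\le(1+C\bar\epsilon+Cm^{-2})\frac{\gamma\bar H}{m^2}.
\end{equation}
The leading terms in $\bar H$ cancel, and the mean change is at most $-m^{-2}(\omega^2-C\bar\epsilon-Cm^{-2})\Psi$. Hence
\[
\Psi(t)\exp\Big(m^{-2}\sum_{s<t}[\omega^2-C\bar\epsilon(s)-Cm^{-2}]\Big)
\]
is a nonnegative supermartingale with initial value at most $Cm^2$.

Fix $\eta>0$. In the rest of this section constants may depend on $\eta$. By the maximal inequality and \eref{eq:rough}, with probability at least $1-\eta$,
\begin{equation}\label{eq:sharp}
\bar H(t)\le Cm^2\rme^{-\omega^2t/m^2}\qquad\mbox{for all }t\le m^3 .
\end{equation}
Let $\zeta$ be the first time at which this inequality fails. Before $\zeta$ we have $r_i(t)\le C\rme^{-\omega^2t/m^2}$ and $\bar\epsilon(t)\le C\rme^{-\omega^2t/2m^2}$. We sum these bounds up to time $m^3$ and use \eref{eq:rough} afterwards. A repulsive step after $t_m+zm^2$ then has probability at most $\eta+C\rme^{-\omega^2z}+o(1)$. A disagreement at any time $t\ge t_1$ has probability at most $\eta+C/m+o(1)$.

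For the lower bound we need to estimate $\Pi(s,t)$ from below. A single dual walker with a uniform starting point survives $n$ steps with weight
\begin{equation}
S(n)=\frac{\mathbf{1}\cdot D^n\mathbf{1}}{m}=\frac2{m^2}\sum_{k<m,\ k\ \mathrm{odd}}\cot^2\frac{k\pi}{2m}\,\cos^n\frac{k\pi}{m}.
\end{equation}
Equivalently, $mS(n)$ is the mean positive part of $m-1$ minus the range (maximum minus minimum) of an $n$-step walk.

Suppose there are $n$ attractive and $R$ repulsive steps between $s$ and $t$. Both dual walkers survive if their common walk stays more than $\ell$ away from $0$ and $m$, and their individual displacements never exceed $\ell$. Kolmogorov's inequality yields
\begin{equation}\label{eq:Pi}
\Pi(s,t)\ge S(n)-2\ell/m-R/\ell^2 .
\end{equation}

The continuum version of $S$ is
\[
\mathcal{S}(\theta)=\sum_{k\ \mathrm{odd}}\frac{8}{\pi^2k^2}\,\rme^{-\pi^2k^2\theta/4}\le\rme^{-\pi^2\theta/4}.
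\]
Cutting both series at $k=m^{1/8}$ shows that $S(n)\ge\mathcal{S}(\theta)-Cm^{-1/8}$ whenever $n\le\theta m^2/2+m^{3/2}$ and $\theta\le t_m/m^2$. The partial fraction expansion of the tangent gives, for $0<x<\pi^2/4$,
\begin{equation}
\Lambda(x):=\gamma\int_0^\infty\mathcal{S}(\theta)\rme^{x\theta}\,\rmd\theta=\gamma\,\frac{\tan\sqrt x-\sqrt x}{x^{3/2}} .
\end{equation}
This function is strictly increasing, and $\Lambda(\omega^2)=1$.

Apply Markov's inequality to \eref{eq:rough} at the multiples of $m^2$. With probability at least $1-\eta$, the number of repulsive steps after time $s$ is then at most $Cm^2\rme^{-cs/m^2}$ for all $s$. Let $\mathcal{E}$ be the intersection of this event with \eref{eq:sharp} and the upper bound in \eref{eq:clock}. It has probability at least $1-3\eta$ for large $m$.

Put $v=\min_iU_i$. We choose $\ell=\lceil m\rme^{-cs/3m^2}\rceil$ in \eref{eq:Pi}, and use $r_i\ge(K-1)(1-\bar\epsilon)\min_j\epsilon_j^2$ and $\epsilon_j^2\ge12U_j/(\pi m)^2$. On $\mathcal{E}$ we obtain, for $s<t\le t_m$,
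\begin{equation}\label{eq:chi}
\fl \Pi_i(s,t)\ge\mathcal{S}\Big(\frac{t-s}{m^2}\Big)-\chi(s),\qquad r_i(s)\ge[1-\chi(s)]\frac{\gamma v(s)}{m^2},\qquad \chi(s)=C\rme^{-c_0s/m^2}.
\end{equation}
The constant $c_0>0$ is taken so small that $m^{-1/8}\le\chi(s)$ for $s\le t_m$.

Define the deterministic kernels $J_k(s,t)=[\mathcal{S}((t-s)/m^2)-k\chi(s)]_+$ for $k=1,2$, and
\[
M_i(t)=\sum_{s<\min(t,\zeta)}J_1(s,t)\,[\mathbf{1}\{s\mbox{ is repulsive in unit }i\}-r_i(s)].
\]
The terms are orthogonal, so $\mathrm{E}\,M_i(t)^2\le Cm^2\rme^{-\omega^2t/m^2}$. Equations \eref{eq:dual} and \eref{eq:chi} give, on $\mathcal{E}$ and for $t\le t_m$, the renewal inequality
\begin{equation}\label{eq:renewal}
v(t)\ge\frac{\gamma}{m^2}\sum_{s<t}J_2(s,t)v(s)-\sum_i|M_i(t)| .
\end{equation}

We sum it against a test function. Choose $\kappa\in(0,1)$ with $(1-\kappa)\pi^2/4>\omega^2$, and $0<c_1<\min(\kappa c_0,\omega^2)$. Let
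\[
F(t)=\rme^{\omega^2t/m^2}\big(1-\rme^{-c_1t/m^2}\big).
\]
With $\theta=(t-s)/m^2$ we have $\mathcal{S}(\theta)-J_2\le(2\chi)^\kappa\rme^{-(1-\kappa)\pi^2\theta/4}$. Riemann sums cause errors $O(m^{-2})$. Hence
\begin{equation}\label{eq:test}
\fl \frac{\gamma}{m^2}\sum_{t>s}J_2(s,t)F(t)\ge\rme^{\omega^2s/m^2}\big[1-\Lambda(\omega^2-c_1)\rme^{-c_1s/m^2}-C\chi(s)^\kappa\big]\ge F(s)
\end{equation}
for $t_0\le s\le t_m$, where $t_0$ is a sufficiently large constant multiple of $m^2$. We also take $t_0$ so large that $J_2(s,t)\ge c$ for $t_0-m^2\le s<t_0\le t\le t_0+m^2$.

For $s\le t_0$ we have $v(s)\ge\min_iU_i^0(s)\ge cm^2$. Indeed, $\Gamma_0\ge c$ on $[3m/8,5m/8]^2$. Given the patterns, the common walk and the two individual walks are independent, and each stays within distance $m/8$ of its start with probability at least $c$.

Now multiply \eref{eq:renewal} by $F(t)$ and sum over $t_0\le t\le t'$, where $t'=t_m-zm^2$. The terms with $s<t_0$ contribute at least $cm^4$. Using \eref{eq:test} for the others, we find
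\begin{equation}\label{eq:summed}
\fl \sum_{s=t_0}^{t'}v(s)\,\frac{\gamma}{m^2}\sum_{t>t'}J_2(s,t)F(t)\ge cm^4-\sum_{t\le t'}\sum_iF(t)|M_i(t)| .
\end{equation}
The last sum has mean at most $Cm^4\rme^{-\omega^2z/2}$. For large $z$ it is below $cm^4/2$, except with probability $\eta$. Since $\rme^{\omega^2t'/m^2}=m^2\rme^{-\omega^2z}$, inequality \eref{eq:summed} then implies
\[
\sum_{s\le t'}v(s)\,\rme^{-\pi^2(t'-s)/4m^2}\ge c\,m^2\rme^{\omega^2z}.
\]
By \eref{eq:sharp}, the terms with $s<t'-z'm^2$ contribute less than half of the right side, for a constant $z'$ independent of $z$. So by \eref{eq:chi} the sum of $r_i(s)$ over $[t'-z'm^2,t']$ is at least $c\rme^{\omega^2z}$, for every $i$.

The probability that conditional probabilities add up to at least $x$ while none of the events occurs is at most $\rme^{-x}$. For large $z$, every unit therefore has a repulsive step in this interval, except with probability $5\eta$. As $\eta$ was arbitrary, the time $\vartheta_i$ of the last repulsive step in unit $i$ satisfies
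\begin{equation}\label{eq:last}
\vartheta_i=t_m+O_P(m^2).
\end{equation}

This time really fluctuates on the scale $m^2$. With probability at least $1/2$, every unit has a repulsive step within $Cm^2$ steps before $t_m$. On that event \eref{eq:qlow} gives $r_i\ge c(z)/m^2$ throughout $[t_m+zm^2,t_m+(z+1)m^2]$. Thus
\begin{equation}\label{eq:late}
\liminf_{m\to\infty}\mathrm{P}(\vartheta_i\ge t_m+zm^2)>0\qquad\mbox{for every }z>0 .
\end{equation}

\section{Probability distribution}
\label{sec:dist}

Let $\hat q_i(n)$ be the probability that a pair drawn from $p_i(t_1)$ is unsynchronized after $n$ attractive steps. If there is no disagreement from $t_1$ on, then $q_i(t)=\hat q_i(n_i(t_1,t))$.

Consider first the setting (I), where we have just seen that this holds with high probability. If no repulsive step occurs after $t_m+zm^2$, then $\phi\cdot\nu_i$ is multiplied by $\rme^{-\lambda}$ at each later update. Equations \eref{eq:H}, \eref{eq:clock} and \eref{eq:sharp} therefore bound $H_i(t_1)$ and $\hat q_i$ from above. Equations \eref{eq:qlow}, \eref{eq:clock} and \eref{eq:last} bound $\hat q_i$ from below. Together they give
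\begin{equation}\label{eq:qhat}
\ln\hat q_i(n)=-\lambda\Big(n+\frac{t_1-t_m}{2}\Big)+O_P(1)
\end{equation}
uniformly in $n\ge0$, as well as $H_i(t_1)=O_P(1)\,\hat q_i(0)$.

Let $t_*=t_N+t_m$ and $n_*=(t_*-t_1)/2$, and define
\begin{equation}
X_i=\ln[N\hat q_i(n_*)] .
\end{equation}
These variables are tight by \eref{eq:qhat} and depend only on the history up to $t_1$. By \eref{eq:qlow} and the upper bound in \eref{eq:clock}, $X_i\ge\lambda(\vartheta_i-t_m)/2-C$ with high probability. So \eref{eq:late} shows that every limit law of $X_i$ is unbounded above.

Near $n_*$ we need a finer estimate. Under \eref{eq:att}, the main diagonal of $\Gamma$ evolves with $D$. The two neighbouring diagonals evolve with the corresponding matrix $D'$ for $m-1$ sites. By \eref{eq:Uq},
\begin{equation}\label{eq:exact}
\hat q_i(n)=\mu\cdot D^n\mathbf{1}-\mu'\cdot D'^n\mathbf{1},
\end{equation}
where $\mu$ and $\mu'$ are nonnegative vectors, each of total mass at most $H_i(t_1)$. In the expansion
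\[
(D^n\mathbf{1})(e)=\frac2m\sum_{k<m,\ k\ \mathrm{odd}}\cot\frac{k\pi}{2m}\,\cos^n\frac{k\pi}{m}\,\sin\frac{k\pi e}{m},
\]
a term with $k=m-1$ has a coefficient $O(m^{-2})$. A term with $k'=\min(k,m-k)\ge2$ is at most $C\exp(-\lambda n-cnk'^2/m^2)$. For $n/m^2\to\infty$, the terms with $k>1$ thus sum to $o(\rme^{-\lambda n})$, uniformly in $e$.

The same argument applies to $D'$, whose rate $\lambda'$ exceeds $\lambda$ by $O(m^{-3})$. Hence
\[
\rme^{\lambda n}\hat q_i(n)=A_i-A_i'\rme^{-(\lambda'-\lambda)n}+o(H_i(t_1)),\qquad 0\le A_i,A_i'\le CH_i(t_1).
\]
This changes by $o(H_i(t_1))$ when $n$ changes by $O(m^2)$. Since $n_*/m^2\to\infty$, we conclude from \eref{eq:qhat} that
\begin{equation}\label{eq:ratio}
N\hat q_i(n_*+k)=\exp[X_i-\lambda k+o_P(1)]
\end{equation}
uniformly for $|k|$ up to any constant multiple of $m^2$.

In the setting (II) we put $t_m=0$ and $t_1=\ln\ln N$, and again $t_*=t_N+t_m$ and $n_*=(t_*-t_1)/2$. The bounds \eref{eq:qup} and \eref{eq:qlow} give \eref{eq:qhat} with an error $O(\ln\ln N)$.

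We must still show that disagreements cease. Start from any state, and let $\epsilon_i^0(s)$ be the values obtained after $s$ steps when all disagreements are suppressed. After $n$ updates, \eref{eq:qup} gives $\epsilon_i^0\le C(m)\rme^{-\lambda n/2}$. The number of updates in $s$ steps is binomial with parameter $1/2$, so $\sum_s\mathrm{E}\,\epsilon_i^0(s)\le C(m)$. By Jensen's inequality, the probability of never seeing another disagreement is
\[
\mathrm{E}\prod_{s,i}[1-\epsilon_i^0(s)]\ge\exp\Big(-2\sum_{s,i}\mathrm{E}\,\epsilon_i^0(s)\Big)\ge c(m,K)>0 .
\]
L\'evy's zero--one law implies that there are almost surely only finitely many disagreements. With high probability, none occurs from $t_1$ on.

\section{Extreme order statistics}
\label{sec:max}

We now return to finite networks, whose weights are dependent, and treat both settings together. Let $t_2=t_m+t_N/8$. Eventually $t_1\le t_2$; in the setting (I) this follows from $t_N\ge80m^2\ln m$ and $\omega^2>0.47$.

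We couple the networks to the infinite system as follows. Let $I_i=\{1,\dots,\lceil\sqrt N\rceil\}$ be a set of tagged indices in unit $i$. At time $t_2$ we add to it the set $\mathcal{U}_i$ of indices at which the two networks differ, provided that $|\mathcal{U}_i|\le N^{9/10}$. In each step we first draw independent uniform signs $\tilde x_{ij}(t)$ for all $i,j$, and use them as the inputs for $j\in I_i$. Given these signs and the past, we draw the remaining uniform inputs together with the pattern $\xi(t)$ of the infinite system. We do this by a maximal coupling of $\xi(t)$ and the actual pattern of the networks. A step \emph{fails} if the two patterns differ.

Both processes have their correct laws. The conditional law of $\xi(t)$ depends only on earlier $\xi$'s. Therefore, given the past at any time and the entire sequence $\xi$, the subsequent signs $\tilde x$ are independent and uniform.

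Let \emph{shadow weights} start from the actual initial weights and evolve with $\xi$ and $\tilde x$. Given $\xi$, the shadow pairs of unit $i$ are independent with law $p_i(t)$. This holds for all three learning rules, because $g$ is a sign determined by the pattern.

Until the first failure, the first $\lceil\sqrt N\rceil$ actual pairs equal their shadows. The actual pairs are also exchangeable in $j$. So the mean of a bounded function over the first $\lceil\sqrt N\rceil$ pairs differs from its mean over all pairs by $O(N^{-1/4})$ in $L^1$. Consequently, for any function $f$ of a pair with $|f|\le1$,
\begin{equation}\label{eq:emp}
\fl \mathrm{E}\Big[\Big|\frac1N\sum_jf(a_{ij},b_{ij})-\langle f\rangle_i\Big|\,;\ \mbox{no failure before }t\Big]\le CN^{-1/4},
\end{equation}
where $(a_{ij},b_{ij})$ are the actual pairs at time $t$.

To bound the probability of a failure, condition on the past and the tagged inputs. Consider the two local fields $\sum_jw_{ij}x_{ij}/\sqrt{NQ}$ of unit $i$. Let $\Delta$ be the largest of the following quantities over all units: $N^{-1/2}$, the absolute conditional means of the fields, and the deviations of their conditional covariances from those of a standard Gaussian pair with correlation $1-u_i$. We have $w_{ij}^2\le3Q$ and $|I_i|\le2N^{9/10}$. Hence \eref{eq:emp} gives $\mathrm{E}[\Delta;\mbox{no earlier failure}]\le CN^{-1/20}$.

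Enclose the indicator of a quadrant between two smooth functions which agree with it at distance more than $\rho\le1$ from the axes, and whose $k$th derivatives are $O(\rho^{-k})$. Replacing the free inputs one by one with Gaussian variables changes their means by $O(\rho^{-3}N^{-1/2})$. Adjusting the Gaussian mean and covariance costs $O(\rho^{-2}\Delta)$. The strips along the axes have Gaussian probability $O(\rho)$, whatever the correlation.

The choice $\rho=\min(1,\Delta^{1/4})$ shows that the quadrant probabilities differ from the Gaussian ones by $O(\Delta^{1/4})$. The Gaussian ones are exactly those of $\xi(t)$, and different units are conditionally independent. A failure before time $2t_*$ therefore has probability at most
\begin{equation}
Ct_*N^{-1/80}\le Cm^2N^{-1/80}\ln N\to0 .
\end{equation}

Fix $z$ and let $t=t_*+z\beta$, so that $t_2<t<2t_*$ eventually. After $t_1$ the update counts are binomial with high probability. So \eref{eq:qhat} yields
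\begin{equation}\label{eq:size}
\fl q_i(t_2)=N^{-1/8+o_P(1)},\qquad q_i(t)=N^{-1/8+o_P(1)}\rme^{-\lambda n},\qquad \rme^{-\lambda n}=N^{-7/8+o_P(1)},
\end{equation}
where $n=n_i(t_2,t)$. In particular, \eref{eq:emp} shows that $|\mathcal{U}_i|\le N^{9/10}$ with high probability. Then all pairs outside $\mathcal{U}_i$ stay synchronized up to time $t$, and those in $\mathcal{U}_i$ are driven by $\xi$ and $\tilde x$ alone.

Given $\xi$ and the past at time $t_2$, the pairs driven in this way are independent. Let $\pi_{ij}$ be the probability that pair $j$ of unit $i$ is still unsynchronized at time $t$. By \eref{eq:qup}, $\pi_{ij}\le m\rme^{-\lambda n}\to0$. Applying \eref{eq:emp} at time $t_2$ to the indicators of the $m^2$ possible pairs, and then using \eref{eq:size}, we obtain
\[
\sum_j\pi_{ij}=Nq_i(t)+O_P(m^3N^{3/4}\rme^{-\lambda n})=Nq_i(t)[1+o_P(1)] .
\]
The conditional probability that all these pairs are synchronized is $\prod_{i,j}(1-\pi_{ij})$. Therefore
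\begin{equation}\label{eq:poisson}
\mathrm{P}(T\le t)=\mathrm{E}\exp\Big(-N\sum_{i=1}^Kq_i(t)\Big)+o(1).
\end{equation}

It remains to insert the update counts. Without disagreements, unit $i$ is updated exactly when $\prod_{j\ne i}\sigma_j^A=1$. For $K\ge2$ these $K$ products are centred and uncorrelated. They are also independent over time and independent of the history up to $t_1$. Since $\sqrt{t-t_1}=\sqrt{t_N}+o(\beta)$, the central limit theorem gives
\begin{equation}\label{eq:clt}
n_i(t_1,t)=n_*+\frac{z\beta}{2}-\frac{\sqrt{t_N}}{2}\,\tilde Z_i+o_P(\beta).
\end{equation}
Here $(\tilde Z_i)$ is independent of that history and converges in law to $(Z_i)$.

By passing to subsequences we may assume that $\sqrt{t_N}/m^2$ has a limit in $[0,\infty]$. If the limit is finite, then $\beta=O(m^2)$, and \eref{eq:ratio}, \eref{eq:poisson} and \eref{eq:clt} give
\[
\mathrm{P}(T\le t)=\mathrm{E}\prod_i\exp\Big(-\exp\Big[X_i+\frac\lambda2\big(\sqrt{t_N}\,Z_i-z\beta\big)\Big]\Big)+o(1).
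\]
As $\mathrm{P}(G_i\le x)=\exp(-\rme^{-x})$, this is \eref{eq:I}.

If the limit is infinite, then $\beta\sim\sqrt{t_N}$ and $\lambda\beta\to\infty$. This case includes the setting (II). Now \eref{eq:qhat} and \eref{eq:clt} give
\[
\ln[Nq_i(t)]=\frac{\lambda\beta}{2}\big[\tilde Z_i-z+o_P(1)\big].
\]
So \eref{eq:poisson} converges to $\mathrm{P}(\max_iZ_i\le z)$. In the setting (I), the second probability in \eref{eq:I} has the same limit. This completes the proof of \eref{eq:I} and \eref{eq:II}.

For $\ln N=o(m^2)$ the Gaussian terms in \eref{eq:I} are negligible. Every limit law of $\lambda(T-t_*)/2$ is then that of
\begin{equation}
G_1+\ln\sum_i\rme^{X_i},
\end{equation}
a Gumbel variable plus an independent shift that is not constant. The uncontrolled model of \cite{RRK}, run at half speed to allow for idle steps, has no such shift. Its formula for the mean then contains $(4/\pi^2)m^2\ln m\approx0.41\,m^2\ln m$. The true coefficient of $m^2\ln m$ is $2/\omega^2$, which is about $1.36$ for $K=2$ and $4.23$ for $K=3$.

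\section{Conclusion}

We have determined the synchronization time of tree parity machines with the control bits included. For $K=2$ and $K=3$ it consists of two parts. Repulsive steps die out after $(2/\omega^2)m^2\ln m+O_P(m^2)$ steps, and the remaining pairs of weights need about $2\ln N/\lambda$ further steps. For the usual choice $K=3$ the two terms are asymptotically about $16.9\,L^2\ln L$ and $1.62\,L^2\ln N$. The root $\omega$ ceases to exist at $K=4$, where numerical studies find the onset of exponential synchronization times \cite{RKK}.

The fluctuations have three sources: the last repulsive steps, the slowest pair of weights and the random number of updates of each unit. The first two produce a randomly shifted Gumbel law. The third takes over when $\ln N$ exceeds $m^2$, and always dominates at fixed depth as $N\to\infty$. The limit is then a maximum of $K$ independent Gaussian variables.

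The results concern distributions, not moments. The exponent in the condition $N\ge m^{200}$ has not been optimized, and it excludes the network sizes used in practice. We have shown that the shifts $X_i$ are tight and nondegenerate, but have not identified their limit law.

\end{document}
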